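\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\pSub}{{\oplus}\textnormal{\textsc{Sub}}}
\newcommand{\pHom}{{\oplus}\textnormal{\textsc{cp-Hom}}}
\newcommand{\pClique}{{\oplus}\textnormal{\textsc{Clique}}}
\newcommand{\pW}{{\oplus}\mathsf{W[1]}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\fr}[2]{#1\sharp #2}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\sub}{sub}

\title{Counting Trees and Hereditary Patterns, modulo $2$:\\ A Short Proof}
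\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a class of graphs $\calH$, the problem $\pSub(\calH)$ asks whether a given
graph $G$ contains an odd number of copies of a given pattern $H\in\calH$. The
class is \emph{matching splittable} if each pattern has maximum degree at
most~$1$ after the deletion of boundedly many vertices.

Curticapean, Dell and Husfeldt (ESA 2021) showed that such classes are tractable
and conjectured that all others are hard. Goldberg and Roth (ICALP 2023)
confirmed this for (I)~hereditary classes and (II)~classes of trees.

We give short proofs of both theorems, including the fine-grained lower bound
in~(I). The proof of~(II) needs neither complexity monotonicity nor the known
hardness of counting paths modulo~$2$, which it contains as a special case.
\end{abstract}

\section{Introduction}

How does the cost of counting the copies of a small \emph{pattern} $H$ in a large
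\emph{host} $G$ depend on the shape of $H$? Parameterised complexity makes this
question precise by fixing a class $\calH$ of patterns and asking for an algorithm
with running time $f(|H|)\cdot|G|^{O(1)}$, where $f$ is computable. If one exists,
the problem is \emph{fixed-parameter tractable} (FPT).

For exact counting, Curticapean and Marx~\cite{CM14} showed that the dividing line
is bounded vertex-cover number. Curticapean, Dell and Marx~\cite{CDM17} later
explained this through \emph{complexity monotonicity}: a subgraph count is a linear
combination of homomorphism counts, and each term can be recovered from an oracle
for the sum.

\subsection{Counting Modulo 2}

The line moves if only the parity of the count is wanted. Write $\pSub(\calH)$ for
this problem, parameterised by $|H|$. The \emph{matching-split number} of $H$ is
the least number of vertices whose deletion leaves a graph of maximum degree at
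most~$1$, and $\calH$ is \emph{matching splittable} if this number is bounded
on~$\calH$. Curticapean, Dell and Husfeldt~\cite{CDH21} found an algorithm for all
such classes, proved $\pW$-hardness for the class of paths, and proposed the
following.

\begin{conjecture}[\cite{CDH21}]\label{conj}
The matching-splittable classes are the only classes $\calH$ for which
$\pSub(\calH)$ is FPT.
\end{conjecture}

The method of~\cite{CDM17} does not apply directly, since its coefficients can have
even denominators. Goldberg and Roth~\cite{GR24} overcame this with edge colours
and the \emph{fractured graphs} of~\cite{RSW21,PRSSVW23}. They obtained two
classifications. The first concerns classes that are \emph{hereditary}, that is,
closed under taking induced subgraphs.

\begin{theorem}[\cite{GR24}]\label{thm:hereditary}
For a hereditary class $\calH$, the problem $\pSub(\calH)$ is FPT if $\calH$ is
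matching splittable, and $\pW$-complete if it is not. In the second case, the
randomised Exponential Time Hypothesis (rETH) excludes running time
$f(|H|)\cdot|G|^{o(|V(H)|/\log|V(H)|)}$ for every function~$f$.
\end{theorem}

\begin{theorem}[\cite{GR24}]\label{thm:trees}
For a recursively enumerable class $\calT$ of trees, the problem $\pSub(\calT)$ is
FPT if $\calT$ is matching splittable, and $\pW$-complete if it is not.
\end{theorem}

The proof of Theorem~\ref{thm:trees} takes up most of~\cite{GR24}, and we know of
no other. It quotes~\cite{CDH21} for trees with long paths of degree-$2$ vertices.
The remaining trees contain caterpillars, stars or forks, and each case has its own
host graph and its own analysis of the copies in that host. The case of forks is
the longest: it needs a cancellation of ``invalid'' copies, an induction on path
lengths, and seven further claims.

\subsection{Our Contributions}

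We reprove both theorems in full. Four ideas shorten the argument.

\begin{enumerate}
\item \emph{One host construction underlies all cases} (Lemma~\ref{lem:filter}).
It makes every unwanted homomorphism count even, so complexity monotonicity is not
needed. It also holds any chosen part of the pattern fixed. What remains is to glue
vertices of the pattern in pairs, creating large treewidth, so that there is an odd
number of ways to split the result into a copy of the pattern.

\item \emph{If only leaves are glued, only vertices of degree $2$ can be split.}
This follows by counting leaves. It handles caterpillars and forks with three or
more prongs together (Section~\ref{sec:leaves}).

\item \emph{Isomorphic pendant subtrees keep their shape if their depths agree
modulo a large number.} With this, a single construction handles stars and the
remaining forks (Section~\ref{sec:limbs}).

\item \emph{Long paths yield to a parity argument on Euler trails}
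(Section~\ref{sec:paths}), so their hardness need not be imported.
\end{enumerate}

For trees we quote only the algorithm of~\cite{CDH21} and the hardness of coloured
homomorphism counting for large treewidth. For hereditary classes we also quote a
Ramsey-type theorem of Jansen and Marx and the existence of expanders. All four
results are stated below, and all are quoted in~\cite{GR24} as well.

We retain several ideas of Goldberg and Roth: the plan of finding a fracture that
is unique or occurs an odd number of times, the line graphs and the count $3^n$ in
Section~\ref{sec:hereditary}, the broad division of trees into cases, the use of
forks to rule out cuts in a caterpillar, and the use of distances to locate the
legs of a star. The M\"obius inversion in Lemma~\ref{lem:filter} comes
from~\cite{RSW21,PRSSVW23}. The gadget in that lemma is in the spirit of the graphs
of Cai, F\"urer and Immerman~\cite{CFI92}, which Curticapean~\cite{Cur24} used to
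isolate homomorphism counts. The local fact about Euler trails in
Section~\ref{sec:paths} is classical (see Kotzig~\cite{Kot68}), and steering a path
by subdividing edges and prescribing its length is a standard device.

\subsection*{Organisation of the Paper}

Section~\ref{sec:prelims} fixes notation and proves the general hardness criterion.
Section~\ref{sec:hereditary} applies it to hereditary classes, and
Section~\ref{sec:trees} treats trees. These two sections can be read independently.

\section{Preliminaries}\label{sec:prelims}

All graphs are finite and simple, $|G|=|V(G)|+|E(G)|$, and $[k]=\{1,\dots,k\}$. The
length of a path is its number of edges. A \emph{copy} of $H$ in $G$ is a subgraph
isomorphic to $H$, and $\sub(H,G)$ is the number of copies. We write $\tw$ for
treewidth, which does not increase under taking minors. The symbol $\equiv$ denotes
congruence modulo~$2$.

\subsection{Colour-Preserving Homomorphisms and Embeddings}

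A \emph{$Q$-coloured graph} is a graph $G$ with a homomorphism $c\colon G\to Q$. A
vertex $x$ has colour $c(x)$, and an edge $xy$ has colour $c(x)c(y)\in E(Q)$. The
graph $Q$ is coloured by the identity. For $Q$-coloured graphs $F$ and $G$, let
$\hom(F,G)$ count the colour-preserving homomorphisms from $F$ to $G$, and let
$\emb(F,G)$ count the injective ones. A subgraph of $G$ is \emph{colourful} if it
has exactly one edge of each colour in $E(Q)$ and no isolated vertices.

Colours are removed by inclusion--exclusion. Suppose that some edges of $G$ carry
colours from a set $C$, and obtain $G_J$ by deleting those with a colour in $J$.
The number of copies of $H$ that use every colour is
\begin{equation}\label{eq:ie}
  \sum_{J\subseteq C}(-1)^{|J|}\sub(H,G_J).
\end{equation}

\subsection{Fractures and Fractured Graphs}

Let $Q$ have no isolated vertices, and let $E(v)$ be the set of edges at
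$v\in V(Q)$. A \emph{fracture} $\rho$ of $Q$ chooses a partition $\rho_v$ of
$E(v)$ for every $v$. The \emph{fractured graph} $\fr{Q}{\rho}$ arises by replacing
each $v$ with one vertex per block of $\rho_v$, incident with the edges of that
block and coloured~$v$. We say that $\rho$ \emph{splits} $v$ if $|\rho_v|>1$. The
fracture that splits nothing is denoted by~$\top$.

A colourful subgraph of a $Q$-coloured graph $G$ determines a fracture: two edges
of $E(v)$ share a block if the edges with these colours have the same endpoint of
colour $v$. As the edges of $\fr{Q}{\rho}$ have distinct colours, a
colour-preserving embedding of it is determined by its image. This gives the
following.

\begin{observation}\label{obs:colourful}
Exactly $\emb(\fr{Q}{\rho},G)$ colourful subgraphs of $G$ have fracture $\rho$.
\end{observation}

\begin{definition}[$W$-fractures and witnesses]
Let $W\subseteq V(Q)$. A \emph{$W$-fracture} is a fracture that splits only vertices
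of $W$, and has at most two blocks at each of them. The pair $(Q,W)$ is a
\emph{witness} for $H$ if the number of $W$-fractures $\rho$ with
$\fr{Q}{\rho}\cong H$ is odd. Its \emph{width} is $\tw(Q[W])$.
\end{definition}

We will often obtain $Q$ from $H$ by \emph{gluing}, that is, by identifying
disjoint pairs of vertices without creating loops or parallel edges. We then write
$\tau$ for the fracture that undoes the gluing. It is a $W$-fracture whenever $W$
contains the glued vertices.

\subsection{Parameterised and Fine-grained Computation}

All reductions are parameterised Turing reductions. The problem $\pClique$ asks for
the parity of the number of $k$-cliques in a graph, with parameter $k$. A problem
is \emph{$\pW$-hard} if $\pClique$ reduces to it, and \emph{$\pW$-complete} if
there are reductions in both directions. The rETH states that $3$-SAT on $n$
variables has no randomised algorithm with running time $2^{o(n)}$.

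\begin{theorem}[{\cite[Theorem 2]{CDH21}}]\label{thm:algorithm}
If $\calH$ is matching splittable, then $\pSub(\calH)$ can be solved in polynomial
time.
\end{theorem}

\begin{observation}\label{obs:membership}
For every class $\calH$, the problem $\pSub(\calH)$ reduces to $\pClique$.
\end{observation}
\begin{proof}
Order $V(G)$ and put $h=|V(H)|$. For each graph $H'\cong H$ on $[h]$, form a graph
on $[h]\times V(G)$ by joining $(i,x)$ and $(j,y)$ if $i<j$, $x<y$, and
$ij\in E(H')$ implies $xy\in E(G)$. Together, these graphs have exactly $\sub(H,G)$
cliques of size~$h$.
\end{proof}

Our reductions start from $\pHom(\calQ)$: given $F\in\calQ$ and an $F$-coloured
graph $G$, compute $\hom(F,G)$ modulo~$2$. The parameter is $|F|$. The next theorem,
whose fine-grained part rests on~\cite{Marx10}, is the only place where the rETH
enters.

\begin{theorem}[\cite{CDH21,PRSSVW23}]\label{thm:cphom}
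If $\calQ$ is recursively enumerable and has unbounded treewidth, then
$\pHom(\calQ)$ is $\pW$-hard. Under the rETH it has no algorithm with running time
$f(|F|)\cdot|G|^{o(\tw(F)/\log\tw(F))}$, for any function~$f$.
\end{theorem}

\paragraph{From witnesses to hardness.}
The following construction takes the place of complexity monotonicity.

\begin{lemma}\label{lem:filter}
Given $Q$, a set $W\subseteq V(Q)$ and a $Q[W]$-coloured graph $G$, one can
construct in time $2^{O(|Q|)}|G|^{O(1)}$ a $Q$-coloured graph $G^*$ of size
$2^{O(|Q|)}|G|$ such that, for every fracture $\rho$ of~$Q$,
\[
 \emb(\fr{Q}{\rho},G^*)\equiv
 \begin{cases}
   \hom(Q[W],G)&\text{if $\rho$ is a $W$-fracture,}\\
   0&\text{otherwise.}
 \end{cases}
\]
Each vertex colour outside $W$ occurs exactly once in $G^*$.
\end{lemma}
\begin{proof}
For $v\notin W$, take one vertex of colour $v$, which \emph{accepts} all edges of
$E(v)$. For $v\in W$, take all pairs $(x,A)$ where $x\in V(G)$ has colour $v$ and
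$A\subseteq E(v)$. Such a pair has colour $v$ and accepts the edges in $A$. For
$uv\in E(Q)$, join a vertex of colour $u$ to one of colour $v$ if both accept $uv$
and, in case $u,v\in W$, their first coordinates are adjacent in~$G$.

If $\rho$ splits a vertex outside $W$, there is no embedding. So assume that it
does not. Write $\sigma\geq\rho$ if each $\sigma_v$ is a coarsening of $\rho_v$.
Sorting homomorphisms by the vertices they identify gives
$\hom(\fr{Q}{\rho},G^*)=\sum_{\sigma\geq\rho}\emb(\fr{Q}{\sigma},G^*)$. M\"obius
inversion in a product of partition lattices yields
\[
 \emb(\fr{Q}{\rho},G^*)=\sum_{\sigma\geq\rho}\mu(\rho,\sigma)\hom(\fr{Q}{\sigma},G^*),
 \qquad
 \mu(\rho,\top)=\pm\prod_{v}(|\rho_v|-1)!\,,
\]
with integer coefficients $\mu(\rho,\sigma)$.

Consider a block $B\in\sigma_v$ with $v\in W$. In a homomorphism from
$\fr{Q}{\sigma}$, the only condition on the second coordinate of its image $(x,A)$
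is $A\supseteq B$. Hence $2^{|E(v)|-|B|}$ divides $\hom(\fr{Q}{\sigma},G^*)$. Every
$\sigma\neq\top$ in the sum splits a vertex of $W$, so its term is even. For
$\sigma=\top$ all second coordinates are forced, and $\hom(Q,G^*)=\hom(Q[W],G)$.
Finally, $\mu(\rho,\top)$ is odd exactly if $|\rho_v|\leq 2$ for all~$v$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\calH$ be a recursively enumerable class of graphs.
\begin{enumerate}
\item[(a)] If the members of $\calH$ have witnesses of unbounded width, then
$\pSub(\calH)$ is $\pW$-hard.
\item[(b)] If, for some $\varepsilon>0$, arbitrarily large $H\in\calH$ have a
witness of width at least $\varepsilon|V(H)|$, then the rETH excludes running time
$f(|H|)\cdot|G|^{o(|V(H)|/\log|V(H)|)}$ for every function~$f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\calQ$ consist of the graphs $Q[W]$, where $(Q,W)$ is a witness for some
$H\in\calH$. For~(b), take $\varepsilon$ rational and admit only witnesses of width
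at least $\varepsilon|V(H)|$. A witness for $H$ satisfies $|Q|\leq|H|$, so all of
them can be found by exhaustive search. Thus $\calQ$ is recursively enumerable and
Theorem~\ref{thm:cphom} applies to it.

Given an instance $(F,G)$ of $\pHom(\calQ)$, search for $H$, $Q$ and $W$ as above
with $F=Q[W]$, and build $G^*$. The graph $H$ has $|E(Q)|$ edges and no isolated
vertices, so a copy of it in $G^*$ is colourful exactly if it uses every edge
colour. By Observation~\ref{obs:colourful} and Lemma~\ref{lem:filter}, the number of
these copies is
\[
 \sum_{\rho\,:\,\fr{Q}{\rho}\cong H}\emb(\fr{Q}{\rho},G^*)\equiv\hom(F,G).
\]
By~\eqref{eq:ie}, its parity can be found with $2^{|E(Q)|}$ oracle calls, each with
pattern $H$ and a host of size $2^{O(|Q|)}|G|$. This proves~(a). It also
proves~(b), where $|V(H)|=\Theta(\tw(F))$.
\end{proof}

\section{Classification for Hereditary Graph Classes}\label{sec:hereditary}

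Let $P_2$ be the path with two edges, and let $nF$ be the disjoint union of $n$
copies of $F$. Four families of patterns have to be considered.

\begin{theorem}[{\cite[Theorem 3.5]{JM15}}]\label{thm:ramsey}
A hereditary class that is not matching splittable contains all $K_n$, all
$K_{n,n}$, all $nK_3$, or all $nP_2$.
\end{theorem}

Cubic bipartite expanders exist (see, for example,~\cite{MSS15}) and have linear
treewidth~\cite{GM09}. We use this in the following form.

\begin{fact}\label{fact:expanders}
There is a constant $\alpha>0$ such that, for infinitely many $n$, some cubic
bipartite graph $\Delta$ on $n$ vertices has $\tw(\Delta)\geq\alpha n$.
\end{fact}

In the next two lemmas, $\Delta$ is such a graph on $n$ vertices.

\subsection{Triangle Packings}

\begin{lemma}\label{lem:triangles}
The graph $nK_3$ has a witness of width at least $(\alpha n-1)/2$.
\end{lemma}
\begin{proof}
Let $Q$ be the line graph of $\Delta$ and let $W=V(Q)$. As $\Delta$ is
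triangle-free, $Q$ has exactly $n$ triangles, one for each vertex of $\Delta$. They
partition $E(Q)$, and every vertex of $Q$ lies in two of them. So exactly one
fracture gives $nK_3$, and it is a $W$-fracture. In a tree decomposition of $Q$,
replace each edge of $\Delta$ by its two endpoints. The result is a tree
decomposition of $\Delta$, whence $\tw(\Delta)+1\leq 2(\tw(Q)+1)$.
\end{proof}

\subsection{\texorpdfstring{$P_2$}{P2}-packings}

\begin{lemma}\label{lem:p2}
The graph $2nP_2$ has a witness of width at least $\alpha n$.
\end{lemma}
\begin{proof}
Obtain $Q$ by subdividing each edge of $\Delta$ once and attaching a leaf to each
original vertex. Let $W=V(Q)$. Since $\Delta$ is a minor of $Q$, we have
$\tw(Q)\geq\alpha n$. A $W$-fracture that gives $2nP_2$ must divide the four edges
at each original vertex into two pairs. Every edge then has an endpoint of
degree~$2$, so its other endpoint must be a leaf, and all subdivision vertices are
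split. Conversely, each such fracture gives $2nP_2$. There are $3^n$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hereditary}]
The upper bounds are Theorem~\ref{thm:algorithm} and
Observation~\ref{obs:membership}. For the lower bounds, apply
Lemma~\ref{lem:criterion} to the family given by Theorem~\ref{thm:ramsey}. Packings
have witnesses of linear width by Lemmas~\ref{lem:triangles} and~\ref{lem:p2}. If
$H$ is $K_n$ or $K_{n,n}$ with $n\geq2$, then $(H,V(H))$ is a witness, because a
split increases the number of vertices. Its width is at least $n-1$.
\end{proof}

\section{Classification for Trees}\label{sec:trees}

\paragraph{Outline of Section~\ref{sec:trees}.}
Lemma~\ref{lem:structure} finds one of three structures in a tree with large
matching-split number and no long path of degree-$2$ vertices.
Sections~\ref{sec:leaves} and~\ref{sec:limbs} turn these structures into witnesses,
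and Section~\ref{sec:paths} deals with long paths. The terms source, $2$-path, ray
and fork are adapted from~\cite{GR24}.

\begin{definition}[Sources, rays, links, forks and spines]
A \emph{source} is a vertex of degree at least~$3$. A \emph{$2$-path} is a path of
positive length whose inner vertices have degree $2$ and whose ends do not. It is a
\emph{ray} if it joins a source to a leaf, and a \emph{link} if it joins two
sources. A \emph{fork} is a source with at most one link. A \emph{spine} is a
sequence of distinct sources, each with exactly two links, in which consecutive
sources are joined by a link.
\end{definition}

\begin{definition}[Limbs]
Let $e$ be an edge of a tree $T$. A component of $T-e$ is a \emph{limb} if it is a
path of length at least~$2$. We call $e$ its \emph{stem}, and the endpoint of $e$
in the limb its \emph{root}. The root divides the limb into two \emph{legs} of
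lengths $a\leq b$, where $a=0$ is allowed. They lead to the \emph{near end} and the
\emph{far end}, respectively, with ties broken arbitrarily. The pair $(a,b)$ is the
\emph{type} of the limb.
\end{definition}

\begin{lemma}\label{lem:structure}
Let $T$ be a tree whose $2$-paths are shorter than $d$ and whose matching-split
number exceeds $9n^2d$. Then $T$ has $n$ sources with at least three rays each, or
a spine of $n$ sources, or $n$ disjoint limbs.
\end{lemma}
\begin{proof}
Suppose not. The tree has a source, since otherwise it has at most $d$ vertices.
The sources and links are the vertices and edges of a tree $T^\circ$. A leaf of
$T^\circ$ has either at least three rays, or exactly two, which form a limb. So
$T^\circ$ has fewer than $2n$ leaves, and therefore fewer than $2n$ vertices of
degree at least~$3$. Its vertices of degree $2$ form fewer than $4n$ spines, each
with fewer than $n$ sources. Hence there are at most $8n^2$ sources.

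A ray of length at least $3$, without its source, is a limb. So there are fewer
than $n$ such rays. Delete these rays, all sources and all vertices on links. This
removes at most $9n^2d$ vertices and leaves components with at most two vertices, a
contradiction.
\end{proof}

All our constructions take their treewidth from the same graph. For the rest of the
section, let $q\geq3$ and $k=q(q-1)$. Label the vertices of the path $1,\dots,k$ in
lexicographic order with the pairs $(x,y)$ of distinct elements of $[q]$. Obtain
$\Delta_q$ by adding an edge, called a \emph{chord}, between $(x,y)$ and $(y,x)$ for
all $x\neq y$. The chords form a perfect matching. Contracting the subpaths with
constant first coordinate gives $K_q$, so $\tw(\Delta_q)\geq q-1$.

\subsection{Sources with Three Rays and Long Spines}\label{sec:leaves}

\begin{lemma}\label{lem:leaves}
Let $T$ be a tree whose $2$-paths are shorter than $d$. Suppose that $T$ has
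\textup{(i)}~$kd^3$ sources with at least three rays each, or \textup{(ii)}~a spine
of $2kd$ sources. Then $T$ has a witness of width at least $q-1$.
\end{lemma}
\begin{proof}
To \emph{join} two rays of equal length at different sources means to glue their
leaves. This turns them into a \emph{new link}. We obtain $Q$ from $T$ by such
joins.

In case~(i), choose a first, second and third ray at each of the given sources.
Some $k$ sources $s_1,\dots,s_k$ have the same triple of lengths. For $i<k$, join
the first rays of $s_i$ and $s_{i+1}$ if $i$ is odd, and their second rays if $i$ is
even. For each chord $ij$, join the third rays of $s_i$ and $s_j$. Let $W$ consist
of the vertices on the new links.

In case~(ii), every source of the spine has a ray. Among every second source, find
$s_1,\dots,s_k$, in this order along the spine, that have rays of a common length.
For each chord $ij$, join these rays of $s_i$ and $s_j$. Let $W$ consist of the
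vertices on the new links and on the links between consecutive sources of the spine.

In both cases $Q[W]$ contains a subdivision of $\Delta_q$. Let $\rho$ be a
$W$-fracture such that $T'=\fr{Q}{\rho}$ is isomorphic to $T$. It suffices to show
that $\rho=\tau$.

Let $m$ be the number of new links. Then $Q$ has $m$ fewer vertices and $2m$ fewer
leaves than $T$. So $\rho$ splits exactly $m$ vertices, and all $2m$ resulting
vertices are leaves. Thus only vertices of degree $2$ are split. As $T'$ is
connected, none of them lies on a ray of $Q$, and no two lie on the same link. In
other words, \emph{$\rho$ cuts $m$ links of $Q$ into two rays each, and does nothing
else.}

We claim that these are the new links. In case~(i), this follows from the choice of
$W$. In case~(ii), no fork of $T$ has received a new link, so each is still a fork
in $T'$. Suppose that a link of the spine is cut. One of its ends is not among the
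$s_i$. That end has two links in $Q$ and at most one in $T'$, so it is an additional
fork. This contradicts $T'\cong T$.

Finally, compare the sums of the squared ray lengths in $T$ and $T'$. Two joined
rays of length $a$ are replaced by rays of lengths $a+x$ and $a-x$, for some $x$,
which adds $2x^2$ to the sum. All other rays are unchanged. So every new link is cut
in the middle, and $\rho=\tau$.
\end{proof}

\subsection{Many Limbs}\label{sec:limbs}

Recall that the \emph{centre} of a tree consists of the one or two middle vertices
of any longest path. The \emph{depth} of a vertex is its distance from the centre.
The \emph{subtree below $v$} is rooted at $v$ and consists of the vertices whose
shortest path to the centre contains $v$. Isomorphisms of trees preserve these
notions.

\begin{lemma}\label{lem:limbs}
Let $T$ be a tree whose $2$-paths are shorter than $d$. If $T$ has $8k^2d^3+2$
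disjoint limbs, then it has a witness of width at least $q-1$.
\end{lemma}
\begin{proof}
Fix a longest path $P$ of $T$. A limb that meets $P$ contains an end of $P$, so at
most two of the limbs do; discard them. Put $M=4kd$. There are at most $d^2$ types.
Hence we can choose $2k$ limbs $X_1,\dots,X_k,Y_1,\dots,Y_k$ of one type $(a,b)$
whose roots have the same depth $\delta$ modulo~$M$. Together they have fewer than
$M$ vertices. Obtain $Q$ from $T$ by gluing
\begin{itemize}
\item the far end of $X_i$ to the near end of $X_{i+1}$, for each $i<k$;
\item the near end of $Y_i$ to an inner vertex of the path $X_i$, for each
$i\leq k$;
\item the far end of $Y_i$ to the far end of $Y_j$, for each chord $ij$.
\end{itemize}
The roots are near ends if $a=0$ and inner vertices otherwise. In neither case are
two roots glued, so no stems become parallel. Let $W$ be the set of vertices that
come from the $2k$ limbs. In $Q[W]$ the $X_i$ form one long path, and each chord
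$ij$ gives a path $Y_i\cup Y_j$ from $X_i$ to $X_j$. So $Q[W]$ contains a
subdivision of~$\Delta_q$.

Let $\rho$ be a $W$-fracture such that $T'=\fr{Q}{\rho}$ is isomorphic to $T$.
Again we show that $\rho=\tau$. Deleting the $2k$ limbs from $T$ leaves a subtree
$S$, which is also a subtree of $T'$. The rest of $T'$ therefore consists of $2k$
rooted trees, one hanging from each stem, with fewer than $M$ vertices in total.

\medskip
\noindent\textbf{Claim.} \emph{Each hanging tree is a limb of type $(a,b)$.}

\smallskip
The path $P$ lies in $S$, and $T'$ has the same diameter as $T$. So $P$ is a longest
path of $T'$, and the two trees have the same centre. In either tree, call a vertex
\emph{good} if its depth is $\delta$ modulo $M$ and the subtree below it is, as a
rooted tree, a path with legs of lengths $a$ and $b$. The two trees have equally
many good vertices.

Let $v\in V(S)$ have depth $\delta$ modulo $M$. If none of the $2k$ stems lies below
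$v$, then the subtree below $v$ is the same in both trees. If one does, its lower
end is at distance at least $M>b$ from $v$, so $v$ is good in neither tree. Thus
both trees have the same good vertices in $S$. Outside $S$, only the $2k$ roots have
depth $\delta$ modulo $M$, since the hanging trees have fewer than $M$ vertices.
All $2k$ roots are good in $T$, so all are good in $T'$. This proves the claim.

\medskip
The hanging trees thus partition the edges of $Q[W]$ into trails, each made of two
legs of lengths $a$ and $b$ that start at the lower end of its stem.

Let $z$ be the common far end of $Y_i$ and $Y_j$. In $Q[W]$, the only walks of
length at most $b$ from a root to $z$ are the legs of length $b$ of $Y_i$ and $Y_j$
that end at $z$. Indeed, a walk from any other root first has to reach the near end
of $Y_i$ or $Y_j$, and then needs $a+b$ more steps; and if $a=0$, these near ends
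are not roots of other limbs. The edge of $Y_i$ at $z$ lies on a leg of some hanging
tree, and that leg reaches $z$ within $b$ steps. So it is the leg of $Y_i$ that ends
at $z$, and the tree hangs from the stem of $Y_i$. If $a>0$, the other leg of this
tree has to follow the rest of $Y_i$, because all inner vertices of $Y_i$ have
degree $2$ in $Q[W]$. Hence each $Y_i$ hangs from its own stem.

The remaining edges form the path $X_1\cup\dots\cup X_k$, whose only partition into
trails of length $a+b$ is $X_1,\dots,X_k$. The root of $X_i$ lies on no $X_j$ with
$j>i$. So, by induction on $i$, the stem of $X_i$ carries $X_i$. Therefore
$\rho=\tau$.
\end{proof}

\subsection{Long \texorpdfstring{$2$}{2}-paths}\label{sec:paths}

In the last case we do not use a witness. Instead, we modify $G^*$ so that one of
the three ways of pairing the edges at each glued vertex is forbidden.

\begin{lemma}\label{lem:paths}
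Let $\calT$ be a recursively enumerable class of trees with $2$-paths of unbounded
length. Then $\pSub(\calT)$ is $\pW$-hard.
\end{lemma}
\begin{proof}
Put $m=3k+3$. Obtain $Q$ from a path $s=r_0,r_1,\dots,r_m=t$ by gluing $r_{3i}$ to
$r_{3j}$ for each chord $ij$, and let $W=V(Q)\setminus\{s,t\}$. In a tree
decomposition of $Q[W]$, replace each glued vertex by its two preimages. This gives
a tree decomposition of a graph that contains a subdivision of $\Delta_q$, so
$2(\tw(Q[W])+1)\geq q$. By Theorem~\ref{thm:cphom}, it suffices to compute the
parity of $\hom(Q[W],G)$, given $q$ and a $Q[W]$-coloured graph~$G$.

For $w\in W$, divide $E(w)$ into two \emph{sides}. If $w$ has degree $2$, each side
is one edge. If $w$ is glued, the sides are the two blocks of $\tau_w$. The four
edges at a glued vertex can be paired in three ways. One is $\tau_w$, and we call
the other two \emph{crossing}. Consider the fractures that choose a pairing at each
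glued vertex and split nothing else.

\medskip
\noindent\textbf{Claim.} \emph{The number of such fractures that use only crossing
pairings and turn $Q$ into a path is odd.}

\smallskip
Add an edge $st$, so that the question becomes whether a single cycle arises. Fix
the pairings at all glued vertices but one, $w$, and detach the four edges from $w$.
What remains is two paths and possibly some cycles. If there is a cycle, no pairing
at $w$ gives a single cycle. Otherwise exactly two do, namely those that do not
close up each path separately. In both cases, the two crossing pairings together
contribute the same as $\tau_w$, modulo~$2$. We may therefore replace the condition
``crossing at $w$'' by ``equal to $\tau_w$ at $w$'', for one $w$ after another,
without changing the parity. In the end only $\tau$ is left, and $\fr{Q}{\tau}$ is a
path. This proves the claim.

\medskip
Let $G^*$ be the graph of Lemma~\ref{lem:filter}, and write $s$ and $t$ for its
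unique vertices of these colours. Call a colourful $s$--$t$ path in $G^*$
\emph{alternating} if, at each inner vertex, the colours of its two edges lie on
different sides. The alternating paths are exactly the colourful subgraphs whose
fracture is counted in the claim. These fractures are $W$-fractures. So, by
Observation~\ref{obs:colourful} and Lemma~\ref{lem:filter}, the number of
alternating paths has the parity of $\hom(Q[W],G)$.

Next we enforce alternation through length. Replace each vertex of $G^*$ other than
$s$ and $t$ by two vertices, one inheriting the edges of each side, and connect the
two by an uncoloured \emph{short edge}. Then subdivide every old edge into a
\emph{long path} of $m$ edges, all of the old colour. Call the result $G'$, and put
$\lambda=m^2+m-1$. Consider an $s$--$t$ path of length $\lambda$ in $G'$ that uses
all $m$ colours. It traverses at least $m$ long paths, and no more, since
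$(m+1)m>\lambda$. So it has $m-1$ short edges. The short edges form a matching that
avoids $s$ and $t$, so there is exactly one between any two consecutive long paths.
Hence these paths of $G'$ correspond bijectively to the alternating paths of~$G^*$.

Finally, find $T\in\calT$ with a $2$-path of length at least $\lambda+2$. Choose a
subpath of length $\lambda$ all of whose vertices have degree $2$ in $T$. Delete its
inner vertices and insert $G'$, identifying $s$ and $t$ with the two ends. Give each
surviving edge of $T$ a new colour of its own, and call the result $\hat G$. A copy
of $T$ in $\hat G$ that uses every colour contains both surviving parts of $T$, and
hence an $s$--$t$ path in $G'$. All leaves of $T$ have degree $1$ in $\hat G$, so
they are leaves of the copy. It can have no further leaf, and so it contains nothing
else. Its path in $G'$ therefore has length $\lambda$ and uses all $m$ colours.
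Conversely, each such path gives a copy of $T$ that uses every colour.

The number of these copies thus has the parity of $\hom(Q[W],G)$. By~\eqref{eq:ie}
the oracle determines this parity, and both $T$ and the number of calls depend only
on~$q$.
\end{proof}

\subsection{The Dichotomy Theorem for Trees}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
The upper bounds are Theorem~\ref{thm:algorithm} and
Observation~\ref{obs:membership}. Suppose that $\calT$ is not matching splittable.
If its $2$-paths have unbounded length, then Lemma~\ref{lem:paths} gives hardness.
Otherwise they are all shorter than some $d$. For each $q\geq3$, apply
Lemma~\ref{lem:structure} with $n=8k^2d^3+2$ to a tree of $\calT$ with large enough
matching-split number. By Lemma~\ref{lem:leaves} or Lemma~\ref{lem:limbs}, this
tree has a witness of width at least $q-1$. Now Lemma~\ref{lem:criterion}(a) gives
hardness.
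\end{proof}

\section{Conclusion and Open Questions}

Both classifications of Goldberg and Roth follow from Lemma~\ref{lem:filter} and a
few explicit constructions. To our knowledge, Conjecture~\ref{conj} remains open for
general classes. Witnesses alone cannot settle it: if a pattern has a vertex
adjacent to all others, then every identification creates a loop or parallel edges.
A natural next step is a version of Lemma~\ref{lem:filter} in which an edge colour
may be used more than once.

\end{document}
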